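\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Nt}{\tilde N}

\title{\textbf{Supernatural A-term Inflation without a Tuned A-term}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model of \cite{LC} inflates near a saddle point of a supersymmetric flat direction in the presence of a false vacuum energy $V_0$, and gives $n_s=0.92$. Later versions fit the data only if the A-term is tuned against the soft mass $m$, or if $m$ is well below the Hubble rate $H$. We show that neither is needed when the A-term is a sum $A_1+A_2e^{i\theta}$ and $\theta$ is a slowly rolling axion. The saddle point condition $A=\sqrt{8(p-1)}\,m$ becomes the triangle inequalities for $A_1$, $A_2$ and $\sqrt{8(p-1)}\,m$, and the inflaton reaches the saddle point from an order-one range of initial values. The curvature spectrum is the fourth power of an Airy function. Fitting the speed of the axion to $n_s\simeq0.97$ requires no cancellation and predicts a running $\alpha_s\simeq-0.004$. For a superpotential of degree $p=4$ with unit coupling and $m=1$--$10$ TeV, we find $V_0^{1/4}=(2\text{--}12)\times10^{10}$ GeV and a sub-Planckian decay constant. At $m=1$ TeV this removes a tuning of $2\times10^{-7}$. The directions $p=5,6$ work with Hubble-induced soft terms.
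\end{abstract}

\section{Introduction}

A model of inflation has to account for the amplitude and the scale dependence of the primordial curvature perturbation. For light canonical fields $\varphi_i$ its spectrum is \cite{SS}
\begin{equation}
P_R=\left(\frac{H}{2\pi}\right)^2\sum_i\left(\frac{\partial N}{\partial\varphi_i}\right)^2,
\label{dN}
\end{equation}
where $N$ counts the e-folds after the scale $k$ leaves the horizon. The spectral index and its running are
\begin{equation}
n_s-1=\frac{d\ln P_R}{d\ln k},\qquad \alpha_s=\frac{dn_s}{d\ln k}.
\end{equation}
At $k=0.05\ \mathrm{Mpc}^{-1}$ the Cosmic Microwave Background (CMB) normalization is $P_R=2.1\times10^{-9}$. Planck finds $n_s=0.9649\pm0.0042$ and, when running is allowed, $\alpha_s=-0.0045\pm0.0067$ \cite{Planck}. The combination with ACT and baryon acoustic oscillations gives $n_s=0.9743\pm0.0034$ and $\alpha_s=0.0062\pm0.0052$ \cite{ACT}.

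Lin and Cheung \cite{LC} combined supernatural inflation \cite{RSG} with A-term inflation \cite{AEGM,BDL} in the potential
\begin{equation}
V=V_0+\frac12m^2\phi^2-A\frac{\lambda_p\phi^p}{pM_P^{p-3}}+\lambda_p^2\frac{\phi^{2(p-1)}}{M_P^{2(p-3)}},
\label{old}
\end{equation}
where $\phi$ is a flat direction of a theory with supersymmetry (SUSY) and $M_P=2.4\times10^{18}$ GeV. They set $A$ equal to
\begin{equation}
A_c\equiv\sqrt{8(p-1)}\,m,
\end{equation}
which produces a saddle point, and showed that a suitable $V_0$ gives the right amplitude for $p=4,5,6$. Their index $n_s=0.92$ is now excluded by more than ten standard deviations.

The index can be raised by taking $A$ slightly below $A_c$ \cite{BDL}. For $V_0=0$ and weak-scale masses, the offset is of order $10^{-20}$ and the initial field value must also be tuned \cite{KY}; see \cite{WD} for a recent analysis. A large $V_0$ relaxes the tuning of $A$ \cite{EMS,HMN}. It removes the tuning when $m\ll H$, which is also the regime of the hilltop model \cite{hilltop}. Supergravity, however, generically contributes $O(H^2)$ to $m^2$ \cite{DRT}, and with this contribution a tuning $1-A/A_c\sim10^{-4}$ or worse returns \cite{MNS}. An earlier false vacuum stage can prepare the initial field value, but it leaves the tuning of $A$ in place \cite{ADM}.

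In this paper we remove both tunings for $m\gtrsim H$. We let the A-term have two contributions, with a relative phase $\theta=\chi/f$ given by a canonical axion $\chi$. In Eq.~(\ref{old}) we replace
\begin{equation}
A\to\left|A_1+A_2e^{i\theta}\right|,\qquad V_0\to V_0+U_0(1+\cos\theta),
\label{new}
\end{equation}
and in place of $A=A_c$ we require only
\begin{equation}
|A_1-A_2|<A_c<A_1+A_2 .
\label{triangle}
\end{equation}
At first $A>A_c$, and $\phi$ is trapped in a minimum at large field value. The rolling axion lowers $A$ until this minimum turns into the saddle point. The field leaves with a long delay, during which the observed perturbations are generated. It then falls to a critical value $\phi_c$, where a waterfall transition removes $V_0$.

Several of the ingredients are borrowed. The closest earlier idea is that of Cline, Hoi and Underwood \cite{CHU}, where successive brane tunnelings turn a trap into an inflection point. Their scan is discrete, the final inflation occurs in a fixed potential, and they expect it to remove a tuning of about one part in ten. Time-dependent potentials were used against overshoot in \cite{IK}. A rolling field destabilizes a false vacuum in double-field inflation \cite{double}, and inflationary valleys that lose their stability occur in two-axion models \cite{PU,NTY}. Scanning a coupling with an axion is familiar from the relaxion \cite{GKR}. The Airy solution for slow passage through a saddle-node bifurcation is classical \cite{fold}. To our knowledge, the model (\ref{new}), the closed form (\ref{spectrum}) of the spectrum and its consequences are new.

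Section~\ref{calc} contains the derivation and the resulting parameters, and Section~\ref{concl} gives our conclusions.

\section{Calculation}
\label{calc}

We first locate the saddle point. Define
\begin{equation}
q=p-2,\quad \phi_0=\left(\frac{mM_P^{p-3}}{\lambda_p\sqrt{2p-2}}\right)^{1/q},\quad z=\frac{\phi}{\phi_0},\quad b_i=\frac{A_i}{A_c},\quad a=|b_1+b_2e^{i\theta}| .
\end{equation}
The potential during inflation is then
\begin{equation}
V=V_0+U_0(1+\cos\theta)+m^2\phi_0^2\left[\frac{z^2}{2}-\frac{2a}{p}z^p+\frac{z^{2p-2}}{2p-2}\right].
\label{V}
\end{equation}
Here $m$ and $A_i$ include any Hubble-induced parts. For $a>1$ there is a maximum at $z_-$ and a minimum at $z_+$, where $z_\pm^q=a\pm\sqrt{a^2-1}$. By Eq.~(\ref{triangle}) there is exactly one $\theta_c\in(0,\pi)$ with $a=1$. At this angle the two extrema merge into a saddle point at $z=1$.

As usual, the phase of the flat direction has been placed at its minimum. Its mass squared $2pa\,m^2z^q$ is at least $2pm^2$ at $z_+$, so it is heavy. We take $H^2=V_0/3M_P^2$, since the other terms in Eq.~(\ref{V}) will be at most about $10^{-5}V_0$. With dots denoting derivatives with respect to elapsed e-folds, the field equations are
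\begin{align}
\tfrac13\ddot z+\dot z&=-\eta_0\,z\left[(1-z^q)^2+2(1-a)z^q\right],& \eta_0&\equiv\frac{m^2}{3H^2},\label{eomz}\\
\tfrac13\ddot\theta+\dot\theta&=\frac{\sin\theta}{3H^2f^2}\left(U_0-U_b\frac{z^p}{a}\right),& U_b&\equiv\frac2p\,b_1b_2m^2\phi_0^2 .\label{eomt}
\end{align}
The term $U_b$ is the back-reaction of $\phi$ on the axion. We solve these equations for large $f$ at fixed $\eta_0$, $b_i$ and $u\equiv U_0/U_b$.

Let the axion start at rest at any $\theta_i\in(0,\theta_c)$ for which
\begin{equation}
u>z_+^p/a .
\label{roll}
\end{equation}
Let $z$ start anywhere in the basin of $z_+$ from which it does not cross $\phi_c/\phi_0<1$. Friction lowers the energy, so for $\phi_c<z_-\phi_0$ this includes every state with $z>z_-$ and energy below the barrier. For $p=4$ and $a=1.4$, for example, a field at rest may have any value $0.65<z<1.83$.

We use the Tikhonov--Fenichel theorem \cite{Fenichel}. It says that if the fast variables have an exponentially stable equilibrium for each value of the slow variable in a compact interval, then a solution starting in the basin approaches and follows this equilibrium, with an error of the order of the slow speed. Thus $z=z_+(\theta)+O(f^{-2})$ after a transient. The ratio $z_+^p/a=z_+^2(1+\sqrt{1-a^{-2}})$ falls as $a$ falls, so Eq.~(\ref{roll}) stays true and $\theta$ keeps growing. For large $f$ the fields therefore enter any given neighbourhood of the saddle point.

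Near the saddle point we use the variables
\begin{equation}
x=q^2\eta_0(1-z),\qquad \sigma=2q^2\eta_0^2(1-a).
\end{equation}
Equation~(\ref{eomz}) becomes
\begin{equation}
\tfrac13\ddot x+\dot x=\sigma+x^2-\frac{x^3}{q\eta_0}+O(\sigma x,x^4).
\label{eomx}
\end{equation}
Since $da/d\theta=-b_1b_2\sin\theta/a$, Eq.~(\ref{eomt}) shows that $\sigma$ crosses zero with speed
\begin{equation}
\kappa^3\equiv2q^2\eta_0^2\,b_1b_2\sin^2\theta_c\,\frac{U_0-U_b}{3H^2f^2}.
\label{kappa}
\end{equation}
Our expansion parameter is $\kappa$, which the data will fix at about $0.027$.

Regard $\kappa^3$ as a further variable with zero derivative. At the saddle point the system for $(x,\dot x,\sigma,f^2\dot\theta,\kappa^3)$ has eigenvalues $0,0,0,-3,-3$. By the centre manifold theorem \cite{Carr}, there is a local invariant manifold of any finite smoothness, parametrized by $(x,\sigma,\kappa^3)$, and nearby solutions approach solutions on it exponentially fast. Write $\dot x=G$ and $\dot\sigma=\kappa^3h$ on this manifold. The left side of Eq.~(\ref{eomx}) is $G+(GG_x+\kappa^3hG_\sigma)/3$, where subscripts denote derivatives. Matching powers gives
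\begin{equation}
G=\sigma+x^2-cx^3+O(\sigma x,\sigma^2,x^4,\kappa^3),\qquad h=1+O(x,\sigma,\kappa^3),\qquad c=\frac23+\frac1{q\eta_0}.
\label{G}
\end{equation}
In terms of $X=x/\kappa$ and $\tau=\sigma/\kappa^2$, and for bounded values of these variables,
\begin{equation}
\frac{dX}{d\tau}=\tau+X^2+O(\kappa).
\label{ric}
\end{equation}
Without the last term, the substitution $X=-w_\tau/w$ gives $w_{\tau\tau}+\tau w=0$. One solution is
\begin{equation}
w(\tau)=\Ai(-\tau),\qquad X_0(\tau)=\frac{\Ai'(-\tau)}{\Ai(-\tau)}.
\label{airy}
\end{equation}
It is negative for $\tau<\tau_1=1.0188$ and diverges at $\tau_0=2.3381$, the first zero of $w$.

All the initial conditions described above lead to this solution. To see this, fix a small $\sigma_0>0$ and consider the band
\begin{equation}
-2\sqrt{|\sigma|}\le x\le-\tfrac12\sqrt{|\sigma|},\qquad -\sigma_0\le\sigma\le-\kappa^2 .
\end{equation}
The trajectory is inside the band at $\sigma=-\sigma_0$, because $z_+$ corresponds to $x\simeq-\sqrt{|\sigma|}$. On the lower edge $dx/d\sigma\simeq3|\sigma|/\kappa^3$, which exceeds the slope $|\sigma|^{-1/2}$ of the edge. On the upper edge $dx/d\sigma$ is negative, while the edge rises. Hence the trajectory stays in the band, where
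\begin{equation}
\frac{d}{d\tau}(X-X_0)=(X+X_0)(X-X_0)+O(\kappa|\tau|^{3/2}),\qquad X+X_0\le-\tfrac12\sqrt{|\tau|}.
\end{equation}
Integrate this from $\tau=-\sigma_0/\kappa^2$ to $\tau=-1$. The initial difference is suppressed exponentially in $\kappa^{-3}$, and the source contributes at most a constant times $\kappa\int_1^\infty s^{3/2}e^{-s^{3/2}/3}ds$. Together with Eq.~(\ref{ric}), this gives $X=X_0+O(\kappa)$ at every fixed $\tau<\tau_0$.

We next count the e-folds. The function
\begin{equation}
E(\tau)\equiv w_\tau^2+\tau w^2=w^2(\tau+X_0^2)
\label{E}
\end{equation}
obeys $E_\tau=w^2$ and vanishes as $\tau\to-\infty$. It is therefore positive, so $G>0$ and we may use $x$ as the time variable. For a small fixed $x_1>0$,
\begin{equation}
N=\int_x^{x_1}\frac{dx'}{G}+T,\qquad \frac{d\sigma}{dx}=\frac{\kappa^3}{g},\qquad g\equiv\frac Gh .
\label{Nint}
\end{equation}
Here $T$ is the time from $x_1$ to $\phi_c$. For $a\le1$ and $0<z<1$ the force in Eq.~(\ref{eomz}) points to the origin. The field thus crosses $\phi_c$ with nonzero speed, and $T$ is a smooth function of $\sigma(x_1)$ and $\kappa^3$ that stays finite as $\kappa\to0$. The leading part of the integral is $\kappa^{-1}\int d\tau$. In the range $\kappa\ll x<x_1$ the cubic term of $G$ adds $c\int dx/x$, and the other corrections give bounded contributions. Therefore
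\begin{equation}
N=\Nt+c\ln\frac1\kappa+O(1),\qquad \Nt\equiv\frac{\tau_0-\tau}{\kappa}.
\label{N}
\end{equation}
The value of $\phi_c$ enters only the $O(1)$ term, so it need not be tuned.

To find the spectrum, displace the fields by $(\delta x,\delta\sigma)$ at horizon exit. At equal $x$, the displaced trajectory differs from the original one by $\Delta=\delta\sigma-\kappa^3\delta x/g$. By Eq.~(\ref{Nint}), the difference at a later point $x'$ is $j(x')\Delta$, and
\begin{equation}
\delta N=-\frac{\delta x}{G}-\Delta\int_x^{x_1}\frac{G_\sigma}{G^2}\,j\,dx'+O(\Delta),\qquad
j(x')=\exp\left(-\kappa^3\int_x^{x'}\frac{g_\sigma}{g^2}\,dx''\right).
\end{equation}
Both integrands fall as $X^{-4}$. Replacing $G_\sigma$, $g_\sigma$ and $h$ by 1 therefore causes a relative error $O(\kappa)$. The first integrand then equals $-\kappa^{-3}dj/dx'$, and its integral is $(1-J)/\kappa^3$, where
\begin{equation}
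J=j(x_1)\simeq\exp\left(-\int_\tau^{\tau_0}\frac{d\tau'}{\tau'+X_0^2}\right)=\frac{E(\tau)}{E(\tau_0)} .
\end{equation}
The last step uses $1/(\tau+X_0^2)=E_\tau/E$. With $G\simeq\kappa^2E/w^2$ we obtain
\begin{equation}
\delta N=-\frac{\rho}{\kappa^2}\,\delta x-\frac{1-J}{\kappa^3}\,\delta\sigma,\qquad
\rho\equiv\left[\frac{\Ai(-\tau)}{\Ai'(-\tau_0)}\right]^2,
\label{deltaN}
\end{equation}
where $\Ai'(-\tau_0)=0.7012$. At the waterfall, different patches differ only by $\delta\theta\sim\dot\theta\,\delta N$, and $\dot\theta\lesssim10^{-5}$ in the examples below. Their later histories are the same to this accuracy, so $\delta N$ is the final curvature perturbation.

Both fields are light at horizon exit. In particular $V_{\phi\phi}/3H^2\simeq-2x=O(\kappa)$, however large $m/H$ is. We may thus use Eq.~(\ref{dN}), with $\delta x=-q^2\eta_0\delta\phi/\phi_0$ and $\delta\sigma/\kappa^3=\delta\chi/\dot\chi$. Equations~(\ref{eomt}) and (\ref{kappa}) give $\dot\chi^2=(u-1)\kappa^3\phi_0^2/(pq^2\eta_0)$. The ratio of the two contributions to $P_R$ is then
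\begin{equation}
\frac{P_\chi}{P_\phi}=\frac{p\,\kappa}{(u-1)q^2\eta_0}\left(\frac{1-J}{\rho}\right)^2 .
\end{equation}
This is $O(\kappa)$, and at most $0.2\%$ in our examples. The flat direction generates the spectrum, which is
\begin{equation}
\boxed{\;P_R(k)=\left(\frac{q^2m^2}{6\pi H\phi_0}\right)^2\left[\frac{\Ai(-\tau)}{\kappa\,\Ai'(-\tau_0)}\right]^4\big[1+O(\kappa)\big],\qquad \frac{d\tau}{d\ln k}=\kappa .\;}
\label{spectrum}
\end{equation}
Differentiating, and eliminating $\kappa$ with Eq.~(\ref{N}), we find at leading order
\begin{equation}
1-n_s=\frac{4}{\Nt}(\tau_0-\tau)X_0,\qquad
\alpha_s=-\frac{4}{\Nt^2}(\tau_0-\tau)^2(\tau+X_0^2).
\label{ns}
\end{equation}
These relations do not involve $p$, $m/H$ or $A_i$. As $\tau\to\tau_0$ they give $n_s=1-4/\Nt$, the result of \cite{LC}.

Every value $1-4/\Nt<n_s<1$ is produced by exactly one $\kappa$. To show this, put $y(s)=w(\tau_0-\kappa s)$, so that
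\begin{equation}
y''+Qy=0,\quad y(0)=0,\quad Q=\kappa^2\tau_0-\kappa^3s,\qquad 1-n_s=\frac{4y'(\Nt)}{y(\Nt)} .
\end{equation}
For two such problems with positive solutions, integration of the derivative of the Wronskian gives
\begin{equation}
\left[\frac{y_1'}{y_1}-\frac{y_2'}{y_2}\right]_{s=\Nt}=\frac{1}{y_1(\Nt)y_2(\Nt)}\int_0^{\Nt}(Q_2-Q_1)\,y_1y_2\,ds .
\label{sturm}
\end{equation}
The spectrum is red precisely when $\kappa\Nt<\tau_0-\tau_1=1.32$. In this range $\partial Q/\partial\kappa=\kappa(2\tau_0-3\kappa s)>0$. By Eq.~(\ref{sturm}), $n_s$ increases strictly with $\kappa$, from $1-4/\Nt$ to 1.

We can now compare with the model of constant $A$, where $\dot x=\sigma+x^2$ with fixed $\sigma$ and $1-n_s=4x$. If $\sigma>0$, fewer than $\pi/(2\sqrt\sigma)$ e-folds remain once $x>0$. If $\sigma<0$, motion towards the origin needs $|\sigma|<(1-n_s)^2/16$, which is a stronger restriction for the observed index. Wherever the waterfall is placed, a constant A-term must therefore satisfy
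\begin{equation}
\left|1-\frac{A}{A_c}\right|\lesssim\frac{9\pi^2}{8q^2\Nt^2}\left(\frac Hm\right)^4 .
\label{static}
\end{equation}
This is the condition that Eq.~(\ref{triangle}) replaces.

When the waterfall comes after the end of slow roll, the constant-$A$ model is the case $Q=\sigma=Y^2/\Nt^2$, with $1-n_s=4Y\cot Y/\Nt$ \cite{BDL}. If it has the same $n_s$ and $\Nt$ as our model, the integral in Eq.~(\ref{sturm}) vanishes. Our $Q$ decreases with $s$, so $Q(\Nt)<Y^2/\Nt^2$. In both models $\alpha_s=-4Q(\Nt)-(1-n_s)^2/4$. For a red spectrum, the rolling axion thus always reduces $|\alpha_s|$.

Table~\ref{t1} evaluates these formulae with tabulated values of the Airy function \cite{AS}. The whole range $0.965\le n_s\le0.977$ corresponds to a change of $\pm14\%$ in the speed $\kappa^3$.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc|cc}
\hline
$\tau$&$(\kappa\Nt)^3$&$\Nt(1-n_s)$&$\Nt^2\alpha_s$&$\Nt^2\alpha_s$, constant $A$&$n_s$&$\alpha_s$\\
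\hline
1.20&1.47&0.926&$-6.43$&$-8.14$&0.977&$-0.0040$\\
1.25&1.29&1.164&$-6.26$&$-7.74$&0.971&$-0.0039$\\
1.30&1.12&1.394&$-6.09$&$-7.36$&0.965&$-0.0038$\\
\hline
\end{tabular}
\caption{Spectral index and running at leading order in $\kappa$. The last two columns use $\Nt=40$.}
\label{t1}
\end{table}

We impose the CMB normalization at $\tau=1.25$ and $\Nt=40$, where $\kappa=0.0272$ and $\rho=0.550$. Equations~(\ref{spectrum}) and (\ref{kappa}) give
\begin{equation}
H=8.6\times10^5\,\frac{q^2m^2}{\phi_0},\qquad
f=2q\,b_1b_2\sin\theta_c\sqrt{\frac{u-1}{p}}\left(\frac{\eta_0}{\kappa}\right)^{3/2}\phi_0 .
\label{norm}
\end{equation}
For $p=4$ the first relation reads
\begin{equation}
V_0^{1/4}=2.1\times10^{10}\ \mathrm{GeV}\times\lambda_4^{1/4}\left(\frac{m}{\mathrm{TeV}}\right)^{3/4}.
\end{equation}
Soft masses of 1--10 TeV thus select the scale of gravity-mediated SUSY breaking.

As an example take $b_1=b_2=3/4$ and $u=5$. Then $\cos\theta_c=-1/9$ and $a\le3/2$, so $z_+^p/a<4.6$ and Eq.~(\ref{roll}) holds for every $\theta_i$. The results are in Table~\ref{t2}. For $p=5$ and $p=6$ we have taken Hubble-induced masses, $m^2=3H^2$ and $m^2=H^2$ respectively. These disappear with $V_0$, so the superpartners can still be at the TeV scale today. If instead $m=1$ TeV during inflation, Eq.~(\ref{norm}) requires $f\sim10^{25}$ GeV for $p=5$ and more for $p=6$. We do not regard those cases as solved.

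\begin{table}[htbp]
\centering
\begin{tabular}{ccccccc}
\hline
$p$&$m$&$H$&$\phi_0$&$f$&$V_0/M_P^4$&tuning removed\\
\hline
4&$1.0\times10^3$&$1.1\times10^2$&$3.1\times10^{10}$&$2.3\times10^{15}$&$6.3\times10^{-33}$&$2\times10^{-7}$\\
4&$1.0\times10^4$&$3.5\times10^3$&$9.9\times10^{10}$&$2.3\times10^{14}$&$6.3\times10^{-30}$&$2\times10^{-5}$\\
5&$2.9\times10^7$&$1.7\times10^7$&$3.9\times10^{14}$&$2.6\times10^{17}$&$1.5\times10^{-22}$&$6\times10^{-5}$\\
6&$5.0\times10^8$&$5.0\times10^8$&$6.8\times10^{15}$&$1.1\times10^{18}$&$1.3\times10^{-19}$&$3\times10^{-4}$\\
\hline
\end{tabular}
\caption{Parameters giving $P_R=2.1\times10^{-9}$ and $n_s=0.971$ for $\lambda_p=1$. Dimensionful entries are in GeV. The last column is the value $1-A/A_c=Y^2/(2q^2\eta_0^2\Nt^2)$, with $Y=1.36$, that a constant A-term would need for the same $n_s$ and $m/H$.}
\label{t2}
\end{table}

The tuning has not been moved to another parameter. In this example the logarithmic derivatives of $\kappa^3$ with respect to $V_0$, $f$, $U_0$, $A_i$, $m$ and $\lambda_p$ are
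\begin{equation}
-3,\qquad-2,\qquad1.25,\qquad0.55,\qquad2.4-\frac1{2q},\qquad\frac1{2q}.
\end{equation}
Table~\ref{t1} gives $\partial\ln(1-n_s)/\partial\ln\kappa^3\simeq-1.5$ at fixed $\Nt$. The logarithmic sensitivity of $1-n_s$ to each parameter is therefore below 5. With a constant A-term the sensitivity to $A$ is $2.8/(1-A/A_c)$, or $1.5\times10^7$ in the first row.

For prompt reheating $N\simeq61+\ln(V_0^{1/4}/M_P)$, which by Eq.~(\ref{N}) means $\Nt\simeq40$--$45$ for Table~\ref{t2}. Slower reheating lowers this value. At $n_s=0.97$ the running goes from $-0.0052$ for $\Nt=35$ to $-0.0030$ for $\Nt=45$. This agrees with Planck and lies about two standard deviations below the central ACT value. The tensor-to-scalar ratio $2H^2/(\pi^2M_P^2P_R)$ is below $10^{-11}$.

The result survives small smooth corrections to the potential, such as the running of the couplings. The conditions $V_\phi=V_{\phi\phi}=0$ are now two equations for the two fields $(\phi,\theta)$. Their Jacobian $-V_{\phi\theta}V_{\phi\phi\phi}$ is nonzero, so by the implicit function theorem a correction only moves the saddle point. Around its new position we define
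\begin{equation}
x=-\frac{V_{\phi\phi\phi}}{6H^2}(\phi-\phi_0),\qquad \sigma=\frac{V_{\phi\phi\phi}V_{\phi\theta}}{18H^4}(\theta-\theta_c),
\end{equation}
and recover Eq.~(\ref{ric}). Equation~(\ref{spectrum}) holds with $2q^2m^2/\phi_0$ replaced by $V_{\phi\phi\phi}$, and Eq.~(\ref{ns}) is unchanged.

Two order-of-magnitude estimates address the other quantum effects. The first concerns the smallness of $U_0$. If $U_0$ and either $A_i$ vanish, the modulus $|A_1+A_2e^{i\theta}|$ is independent of $\theta$. The interference of the two A-terms generates an axion potential at $p-1$ loops. With a cutoff $\Lambda$, power counting gives
\begin{equation}
\delta U_0\sim\frac{A_1A_2\lambda_p^2\Lambda^{2q}}{(16\pi^2)^{p-1}M_P^{2p-6}}
=\frac{2p\,U_b}{(16\pi^2)^{p-1}}\left(\frac{m}{\phi_0}\right)^2\left(\frac{\Lambda}{\phi_0}\right)^{2q}.
\end{equation}
For $\Lambda=f$ this is about $10^{-2}U_0$ in the first row of Table~\ref{t2}, and much less in the others.

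The second estimate concerns early escape from the trap. The noise in $x$ per e-fold is $D=q^2\eta_0H/(2\pi\phi_0)=\kappa^2P_R^{1/2}/\rho\simeq6\times10^{-8}$. Near the saddle point the barrier is $\Delta V=4H^2\phi_0^2|\sigma|^{3/2}/(q^4\eta_0^2)$, so the Hawking--Moss exponent \cite{HM} is
\begin{equation}
\frac{8\pi^2\Delta V}{3H^4}=\frac{8|\sigma|^{3/2}}{3D^2}\simeq10^{10}\,|\tau|^{3/2}.
\end{equation}
For $|\sigma|\gtrsim1$ the flat-space bounce applies, and its action scales as $|\sigma|^{1/2}/D^2\gtrsim10^{14}$. The sweep lasts about $2q^2\eta_0^2/\kappa^3\lesssim10^9$ e-folds, so escape is negligible for $\tau\lesssim-1$. The later fluctuations are those already counted in Eq.~(\ref{deltaN}).

Finally, an explicit exit is obtained by replacing $V_0$ with
\begin{equation}
V_0\left[\left(1-\frac{\psi^2}{v^2}\right)^2+2\,\frac{\phi^4\psi^2}{\phi_c^4v^2}+(1+\cos\theta)\frac{\psi^4}{v^4}\right],
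\label{wf}
\end{equation}
where the coupling $\phi^4\psi^2$ is of the kind used in \cite{RSG}. At $\psi=0$ the waterfall field has mass squared $(4V_0/v^2)(\phi^4/\phi_c^4-1)$. For $v\ll M_P$ it is held there while $\phi>\phi_c$, and Eq.~(\ref{wf}) reduces to $V_0$. Afterwards the fields fall to $\phi=0$, $|\psi|=v$ and $\theta=\pi$, where the potential vanishes. The last term then gives the axion a mass $\sqrt{V_0}/f$, which exceeds $10^5$ GeV in every row of Table~\ref{t2}.

\section{Conclusion}
\label{concl}

We have extended the model of \cite{LC} by one axion, which carries the A-term through its critical value. The observed amplitude and spectral index are then obtained for $m\gtrsim H$ and $\lambda_p=1$, with the A-terms, the initial field value and the waterfall point each free over a range of order one. The spectrum is given by Eq.~(\ref{spectrum}), and the running is $\alpha_s\simeq-6.3/\Nt^2$ for $n_s\simeq0.97$. The direction $p=4$ works with TeV soft masses and $V_0$ at the scale of gravity mediation. The directions $p=5,6$ work with Hubble-induced masses.

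The spectral index is fitted through $\kappa$ and is not predicted. As in \cite{LC}, we have worked with an effective potential. We have not derived it from supergravity, and we have not studied reheating or the defects formed at the waterfall. The running is the main test of the model, which a firm measurement of $\alpha_s>-0.002$ would exclude.

\begin{thebibliography}{99}
\bibitem{LC} C.-M. Lin and K. Cheung, \emph{Supernatural A-term Inflation}, arXiv preprint (May 2009).
\bibitem{SS} M. Sasaki and E. D. Stewart, Prog. Theor. Phys. \textbf{95} (1996) 71.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{ACT} T. Louis et al., arXiv:2503.14452; E. Calabrese et al., arXiv:2503.14454.
\bibitem{RSG} L. Randall, M. Solja\v{c}i\'c and A. H. Guth, Nucl. Phys. B \textbf{472} (1996) 377.
\bibitem{AEGM} R. Allahverdi, K. Enqvist, J. Garcia-Bellido and A. Mazumdar, Phys. Rev. Lett. \textbf{97} (2006) 191304.
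\bibitem{BDL} J. C. Bueno Sanchez, K. Dimopoulos and D. H. Lyth, JCAP \textbf{01} (2007) 015; R. Allahverdi, K. Enqvist, J. Garcia-Bellido, A. Jokinen and A. Mazumdar, JCAP \textbf{06} (2007) 019.
\bibitem{KY} K. Kamada and J. Yokoyama, arXiv:0906.3402.
\bibitem{WD} G. Weymann-Despres et al., arXiv:2304.04534.
\bibitem{EMS} K. Enqvist, A. Mazumdar and P. Stephens, arXiv:1004.3724.
\bibitem{HMN} S. Hotchkiss, A. Mazumdar and S. Nadathur, arXiv:1101.6046.
\bibitem{hilltop} C.-M. Lin and K. Cheung, arXiv:0901.3280.
\bibitem{DRT} M. Dine, L. Randall and S. Thomas, Nucl. Phys. B \textbf{458} (1996) 291.
\bibitem{MNS} A. Mazumdar, S. Nadathur and P. Stephens, arXiv:1105.0430.
\bibitem{ADM} R. Allahverdi, B. Dutta and A. Mazumdar, arXiv:0806.4557.
\bibitem{CHU} J. M. Cline, L. Hoi and B. Underwood, arXiv:0902.0339; see also J. M. Cline and H. Stoica, Phys. Rev. D \textbf{72} (2005) 126004.
\bibitem{IK} N. Itzhaki and E. D. Kovetz, arXiv:0708.2798.
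\bibitem{double} A. D. Linde, Phys. Lett. B \textbf{249} (1990) 18; F. C. Adams and K. Freese, Phys. Rev. D \textbf{43} (1991) 353.
\bibitem{PU} M. Peloso and C. Unal, arXiv:1504.02784.
\bibitem{NTY} Y. Narita, F. Takahashi and W. Yin, arXiv:2308.12154.
\bibitem{GKR} P. W. Graham, D. E. Kaplan and S. Rajendran, Phys. Rev. Lett. \textbf{115} (2015) 221801.
\bibitem{fold} R. Haberman, SIAM J. Appl. Math. \textbf{37} (1979) 69; M. Krupa and P. Szmolyan, SIAM J. Math. Anal. \textbf{33} (2001) 286.
\bibitem{Fenichel} A. N. Tikhonov, Mat. Sbornik \textbf{31} (1952) 575; N. Fenichel, J. Diff. Eq. \textbf{31} (1979) 53.
\bibitem{Carr} J. Carr, \emph{Applications of Centre Manifold Theory} (Springer, 1981).
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (1964), Chapter 10.
\bibitem{HM} S. W. Hawking and I. G. Moss, Phys. Lett. B \textbf{110} (1982) 35.
\end{thebibliography}

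\end{document}
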